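\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}

\title{Sub-aging and the exponent $1/3$ in the response of the two-dimensional clock model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the integrated response function $\chi(t,s)$ of the two-dimensional $p$-state clock model in the ferromagnetic phase, including the Ising case $p=2$. Its decay exponent has been identified with $a_\chi=1/4$, from the roughening of interfaces, and later with $a_\chi=5/16$, from simulations. We find $a_\chi=1/3$ for every finite $p$. A curved interface drifts beyond its own roughness in a time $t^{2/3}$, and its response then stops growing. For a single interface of the lattice model at vanishing temperature we prove this, with the exact amplitude and scaling function. For a quench to finite temperature we derive $\chi_{ag}\propto t^{-1/3}F[(t-s)/t^{2/3}]$ from the sharp-interface description, dynamical scaling and a weak condition on the interface velocities. The effective exponent of this form rises slowly from $1/4$ to $1/3$, a range that contains both earlier proposals.
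\end{abstract}

\maketitle

\section{Introduction}

A ferromagnet cooled suddenly below its ordering temperature evolves by the coarsening of domains. Their typical size grows as $L(t)\sim t^{1/z}$, with $z=2$ if the order parameter is not conserved~\cite{Bray94}. The aging part of the response at time $t$ to a random field switched on at time $s$ is usually written as
\be
\chi_{ag}(t,s)\simeq s^{-a_\chi}f(t/s).
\label{scal}
\ee
The exponent $a_\chi$ controls the approach to the asymptotic fluctuation-dissipation relation, and it is used to assign models to non-equilibrium universality classes.

Its value in two dimensions has long been debated. If the response were proportional to the density of interfaces $\rho(t)\sim t^{-1/2}$, one would have $a_\chi=1/2$~\cite{Barrat98}. The analysis of the soft modes of the interfaces in Ref.~\cite{Berthier99} showed that this estimate needs correction. Corberi, Castellano, Lippiello and Zannetti~\cite{CCLZ04} and Henkel, Paessens and Pleimling~\cite{HPP04} multiplied $\rho(t)$ by the roughness $W\sim t^{1/4}$ of a flat interface~\cite{Abraham89} and obtained $a_\chi=1/4$. The two groups agree on this number. They disagree on the impulsive response $R(t,s)\sim s^{-1-a}f_R(t/s)$, for which the first takes $a=a_\chi$ and the second $a=1/2$ (see also Refs.~\cite{Lippiello10,Henkel25}).

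For the clock model, Corberi, Lippiello and Zannetti~\cite{CLZ06} simulated $p=3$ and $p=6$. They found exponents compatible with the Ising estimate $0.28$, read them as $a_\chi=1/4$, and proposed that all finite $p$ belong to one class. Later, Corberi and Villavicencio-Sanchez~\cite{CV16} measured about $0.31$ in the Ising model and conjectured $a_\chi=\lambda/4=5/16$, where $\lambda$ is the autocorrelation exponent.

In this paper we compute the response of a moving interface and obtain
\be
a_\chi=\frac13 ,\qquad a=\frac12,\qquad f(y)\propto y^{-1/3}\quad\hbox{for all } y>1,
\label{main}
\ee
for every finite $p$. The mechanism is simple. A spin responds to its own field only if the interface is on it both when the field acts and when the spin is measured. In a time $u$ the interface wanders by $u^{1/4}$, but its curvature also carries it by $u/L(t)$. The drift wins at $u\sim t^{2/3}$. The relevant width is therefore $t^{1/6}$, and $\chi_{ag}\sim\rho(t)\,t^{1/6}\sim t^{-1/3}$. A competition between curvature and field-driven motion was discussed in Ref.~\cite{CLZ01}, and the same balance of lengths $L^{1/3}$ and $L^{2/3}$ is known for a line near a curved obstacle~\cite{Ferrari05}. To our knowledge it has not been applied to the response function.

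Our results are of two kinds. For a single interface of the lattice model at vanishing temperature they are a theorem. For the quench from infinite temperature, where even the growth law has no mathematical proof, they are derived from three physical assumptions that we state explicitly.

The plan is the following. Sec.~\ref{model} fixes the notation. In Sec.~\ref{single} we state and prove the result for a single interface. In Sec.~\ref{quench} we treat the quench to the ferromagnetic phase and compare with published simulations. Sec.~\ref{concl} concludes.

\section{Model and observables}\label{model}

On the square lattice we consider the Hamiltonian
\be
H=-J\sum_{<ij>}\vec\sigma_i\cdot\vec\sigma_j-\sum_i\vec h_i\cdot\vec\sigma_i ,
\ee
where each unit vector $\vec\sigma_i$ points along one of $p\ge2$ equally spaced directions in the plane. The system is ferromagnetic below a temperature $T_1$. Every single-spin move is attempted at unit rate and accepted with probability $\min[1,e^{-\Delta H/T_f}]$. The autoresponse and the integrated response of site $i$ are
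\be
R_i(t,s)=\sum_\alpha\left.\frac{\delta\la\sigma_i^\alpha(t)\ra}{\delta h_i^\alpha(s)}\right|_{h=0},
\qquad
\chi_i(t,s)=\int_s^t dt'\,R_i(t,t').
\ee
The derivative is the symmetric one, which is what a random field $\pm h$ measures. A move $\vec\sigma_i\to\vec\sigma_i'$ that conserves the exchange energy then has the effective rate
\be
1+\vec h_i\cdot(\vec\sigma_i'-\vec\sigma_i)/2T_f .
\label{rate}
\ee
By $T_f\to0$ we mean the dynamics obtained at fixed $h/T_f$, for which $T_fR$ and $T_f\chi$ are finite. At $T_f>0$ the aging part $\chi_{ag}$ is what remains after subtracting the equilibrium response of the bulk.

Throughout, $u=t-s$ and $y=t/s$, and
\be
\varphi(D;W^2)=(2\pi W^2)^{-1/2}e^{-D^2/2W^2}
\ee
is the Gaussian density. The results are expressed through the function
\be
\Psi(\omega;b,V)=\frac1{\sqrt{2\pi}}\int_0^{b^{1/2}\omega^{1/4}}dw\,
\exp\left(-\frac{V^2w^6}{2b^4}\right),
\qquad
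\Psi(\infty;b,V)=\frac{2^{1/6}\,\Gamma(7/6)}{\sqrt{2\pi}}\,\frac{b^{2/3}}{|V|^{1/3}} .
\label{psi}
\ee

\section{A single interface at $T_f\to0$}\label{single}

\subsection{General scaling properties}

Label the site $(i_1,i_2)$ by its column $x=i_1-i_2$ and by $k=i_1+i_2$, so that its neighbors are $(x\pm1,k\pm1)$. Let $\vec e_1$ and $\vec e_2$ be adjacent clock directions, and put
\be
\kappa=|\vec e_1-\vec e_2|^2=4\sin^2(\pi/p).
\ee
We consider configurations in which the spins equal $\vec e_1$ for $k<Z_x$ and $\vec e_2$ for $k>Z_x$. Here $Z_x-x$ is an odd integer and the slopes $\eta_{x+1/2}=Z_{x+1}-Z_x$ equal $\pm1$.

Every spin has at least two neighbors equal to itself, and its local field lies between $\vec e_1$ and $\vec e_2$. Hence every move raises the energy, except $\vec e_1\leftrightarrow\vec e_2$ at a corner, that is, at a site with two neighbors of each kind. With $\nabla^2Z_x=Z_{x+1}+Z_{x-1}-2Z_x$, column $x$ contains a corner when
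\be
c_x=\tfrac14(\nabla^2Z_x)^2=\tfrac12(1-\eta_{x-1/2}\,\eta_{x+1/2})
\ee
equals one. For every $p$ the dynamics is therefore the following. Each column carries a Poisson process $N_x$ of unit rate. When it rings, $Z_x\to Z_x+\nabla^2Z_x$, which exchanges the two slopes next to $x$. This is the well known mapping onto the symmetric exclusion process~\cite{Rost81,Spohn93,KMS15}.

To represent an interface in a coarsening system we take its shape to vary on the scale $L=\sqrt t$. Fix a function $\zeta_0$ with Lipschitz constant at most one, other than a straight line of slope $\pm1$. Start from a deterministic interface with
\be
|Z_x(0)-L\,\zeta_0(x/L)|\le2 .
\ee
Let $\zeta(\xi,\tau)$ solve $\partial_\tau\zeta=\partial_\xi^2\zeta$ with initial value $\zeta_0$. Its slope $m=\partial_\xi\zeta$ satisfies $|m|<1$ for $\tau>0$. We define
\be
\bar V(\xi,\tau)=\frac{\zeta(\xi,1)-\zeta(\xi,\tau)}{1-\tau},\qquad
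V(\xi)=\bar V(\xi,1)=\partial_\xi^2\zeta(\xi,1),\qquad
b(\xi)=\frac{2[1-m^2(\xi,1)]}{\sqrt\pi}.
\ee
Thus $V/L$ is the velocity at time $t$, and $\bar V/L$ is its average since time $\tau t$. We write $R_x$ and $\chi_x$ for the sums of $R_i$ and $\chi_i$ over the sites of column $x$. Fix $\tau_0\in(0,1)$ and a compact interval $I$.

\medskip\noindent{\bf Theorem.} {\it Let $t\to\infty$ with $s\ge\tau_0t$ and $(t-s)/t^{2/3}\to\omega\in(0,\infty]$.

(i) If $x/L\to\xi$ and $\bar V(\xi,\tau)\neq0$ for all $\tau\in[\tau_0,1]$, then
\be
t^{-1/6}\,T_f\chi_x(t,s)\to\frac\kappa2\,\Psi(\omega;b(\xi),V(\xi)).
\label{th1}
\ee

(ii) If, for all $\tau\in[\tau_0,1]$, the zeros of $\bar V(\cdot,\tau)$ in $I$ have order at most two, then
\be
t^{-2/3}\sum_{x/L\in I}T_f\chi_x(t,s)\to\frac\kappa2\int_Id\xi\,\Psi(\omega;b(\xi),V(\xi))<\infty .
\label{th2}
\ee

(iii) If $s=\tau t$ with fixed $\tau<1$, and the zeros $\xi_j$ of $\bar V(\cdot,\tau)$ in $I$ are simple and interior, then
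\be
t^{1/2}\sum_{x/L\in I}T_fR_x(t,s)\to\frac{\kappa}{4\sqrt{\pi(1-\tau)}}
\sum_j\frac{1-m^2(\xi_j,\tau)}{|m(\xi_j,1)-m(\xi_j,\tau)|}.
\label{th3}
\ee}

A fixed ratio $y>1$ corresponds to $\omega=\infty$. A piece of interface of length $L$ belongs to a region of order $L^2=t$ spins. Per spin, Eq.~(\ref{th2}) then gives $\chi\sim t^{-1/3}$ and Eq.~(\ref{th3}) gives $R\sim t^{-3/2}$. These are the exponents~(\ref{main}). The number of states $p$ enters only through the factor $\kappa$.

The simplest example is a quadrant of one phase inside the other, $\zeta_0=|\xi|$. This initial condition does not depend on $t$, and one has $m={\rm erf}(\xi/2)$ and $V=e^{-\xi^2/4}/\sqrt\pi$. For every fixed $y>1$,
\be
T_f\chi_x(t,s)\simeq\frac{\kappa\,\Gamma(7/6)}{(2\pi)^{2/3}}\,
\big[1-{\rm erf}^2(\xi/2)\big]^{2/3}e^{\xi^2/12}\;t^{1/6}.
\label{quad}
\ee
The roughness of this interface is of order $t^{1/4}$~\cite{Liggett09,KMS15}, so its response is not proportional to its roughness.

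The theorem rests on a local formula. Let $g_r(x)$ solve $\partial_rg=\nabla^2g$ with $g_0(x)=\delta_{x,0}$. Let $D$ and $W^2$ be the mean and the variance of $Z_x(t)-Z_x(s)$.

\medskip\noindent{\bf Proposition.} {\it For large $t$, uniformly in $x/L\in I$ and $2\le u\le(1-\tau_0)t$, the ratio $W^2/\sqrt u$ is bounded above and below, and
\be
T_fR_x(t,s)=\kappa\,g_u(0)\left[\la c_x(s)\ra\,\varphi(D;W^2)+O(u^{-7/20})\right].
\label{local}
\ee
Moreover, for any $\epsilon>0$ and $N$, one has $T_fR_x=O(u^{-N})$ whenever $|D|\ge u^{1/4+\epsilon}$.}

\medskip
For a straight interface $D=O(1)$, and integrating Eq.~(\ref{local}) gives $\chi_x\sim t^{1/4}$. The law of Refs.~\cite{CCLZ04,HPP04} is thus the special case of zero curvature.

\subsection{Local equilibrium}

We write $\|X\|_n=\la|X|^n\ra^{1/n}$. Constants $K$ and $K_n$ may change from line to line but do not depend on $t,s,x$. We use $g_r(0)\simeq(4\pi r)^{-1/2}$ and the standard bounds
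\be
g_r(x)\le\frac{Ke^{-|x|/\sqrt{1+r}}}{(1+r)^{1/2}},\qquad
|\nabla^2g_r(x)|\le\frac{Ke^{-|x|/\sqrt{1+r}}}{(1+r)^{3/2}},\qquad
\sum_x|g_r(x+1)-g_r(x)|\le\frac K{(1+r)^{1/2}}.
\label{kernel}
\ee
We also use four published results.

(R1) A law on $\{0,1\}^n$ is strongly Rayleigh if its generating polynomial has no zero with all arguments in the upper half plane. Deterministic configurations have this property. It is preserved by permutations, by taking marginals, and by exchanges of pairs of sites at Poisson times. Under such a law, the number of particles in any set of sites is distributed as a sum of independent Bernoulli variables~\cite{BBL09,Liggett09}. Its use for the current of the exclusion process is due to Liggett~\cite{Liggett09}.

(R2) Under such a law, a function $\phi$ with Lipschitz constant one obeys ${\rm Prob}(|\phi-\la\phi\ra|>v)\le5\exp[-v^2/16(v+2n)]$ (Theorem 3.2 of Ref.~\cite{PP14}).

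(R3) A sum of independent Bernoulli variables with mean $\mu$ and variance $S^2$ equals the integer $j$ with probability $\varphi(j-\mu;S^2)+O(S^{-2})$, with an absolute constant (Platonov's bound, see Ref.~\cite{Pitman97}).

(R4) Let $X$ be the final value of a martingale started at zero, with predictable quadratic variation $Q$. If its jumps are at most $2$ and $Q\le B$ with $B\ge1$, then $\|X\|_n\le K_n\sqrt B$~\cite{Freedman75}. In general, the distribution function of $X$ differs from the standard normal one by at most $K\big[\la\sum({\rm jumps})^4\ra+\la(Q-1)^2\ra\big]^{1/5}$~\cite{Haeusler88}.

\medskip
The mean height obeys $\partial_r\la Z\ra=\nabla^2\la Z\ra$. Comparing $g_r$ with the continuum heat kernel, for $x'/L$ and $r/t>0$ in compact sets, gives
\be
\la\eta_{x'+1/2}(r)\ra=m(x'/L,r/t)+O(1/L),\qquad
D=\frac uL\,\bar V(x/L,s/t)+O(u/t).
\label{mean}
\ee

The covariance of two distinct slopes evolves with the generator of two exchanged particles. It has a source $-(\nabla^2\la Z_x\ra)^2$, acting when the particles are at $x\pm1/2$. By Eq.~(\ref{kernel}) the source at time $r'$ is at most $K/(1+r')$ in modulus. The distance between the particles is a reflected random walk, so after a time $r-r'$ they are adjacent with probability at most $K(1+r-r')^{-1/2}$. Integrating over $r'$, we obtain for any deterministic initial interface and $r\ge2$
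\be
\la c_x(r)\ra=\tfrac12\big[1-\la\eta_{x-1/2}(r)\ra\la\eta_{x+1/2}(r)\ra\big]+O(r^{-1/2}\ln r).
\label{corner}
\ee
On the compact sets above, therefore, $\la c\ra\to(1-m^2)/2>0$ uniformly.

Now take weights with $|w_{x'}|\le Ae^{-|x'-x|/\ell}$ and $\ell\ge1$. Apply (R1) and (R2) to blocks of about $\ell$ columns and add the norms. At any time this gives
\be
\Big\|\sum_{x'}w_{x'}\big(c_{x'}-\la c_{x'}\ra\big)\Big\|_n\le K_nA\sqrt\ell ,
\label{conc}
\ee
and the same bound holds with the slopes in place of $c$.

Duhamel's formula for $dZ_x=\nabla^2Z_x\,dN_x$ gives $Z_x(t)-Z_x(s)=D+X_1+X_2$, where
\begin{align}
X_1&=\sum_{x'}\int_0^s[g_{t-r}-g_{s-r}](x-x')\,\nabla^2Z_{x'}(r^-)\,[dN_{x'}(r)-dr],\\
X_2&=\sum_{x'}\int_s^tg_{t-r}(x-x')\,\nabla^2Z_{x'}(r^-)\,[dN_{x'}(r)-dr].
\end{align}
These are orthogonal martingale integrals with jumps at most $2$. Their predictable quadratic variations are
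\be
Q_1=4\int_0^sdr\sum_{x'}[g_{u+r}-g_r]^2(x-x')\,c_{x'}(s-r),\qquad
Q_2=4\int_0^udr\sum_{x'}g_r^2(x-x')\,c_{x'}(t-r).
\label{brackets}
\ee
Put $W_j^2=\la Q_j\ra$, so that $W^2=W_1^2+W_2^2$. We claim that
\be
Q_j\le K\sqrt u,\qquad W_j^2\ge\sqrt u/K,\qquad\|Q_j-W_j^2\|_n\le K_nu^{1/4}.
\label{Qb}
\ee
The first bound follows from Eq.~(\ref{kernel}), which for $r>u$ gives $|g_{u+r}-g_r|\le Kur^{-3/2}e^{-|x-x'|/\sqrt{1+2r}}$. The second follows by keeping only $r\le\tau_0u/2$ and $|x-x'|\le L$, where $\la c\ra$ is bounded below. For the third, Eq.~(\ref{conc}) bounds the fluctuation of the integrands by $K_n(1+r)^{-3/4}$ for $r\le u$ and by $K_nu^2r^{-11/4}$ for $r>u$. Both integrate to $O(u^{1/4})$.

Finally, a Fourier transform shows that
\be
\int_0^\infty dr\sum_{x'}[g_{u+r}-g_r]^2+\int_0^udr\sum_{x'}g_r^2=\int_0^udr\,g_r(0)\simeq\sqrt{u/\pi}.
\ee
These weights are concentrated on $r=O(u)$ and $|x-x'|=O(\sqrt u)$. Hence, uniformly in $x/L\in I$,
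\be
W^2\simeq b(x/L)\sqrt u\qquad\hbox{for }1\ll u\ll t .
\label{W}
\ee

\subsection{The response function}

We prove the Proposition in four steps.

\medskip\noindent{\it Step 1: an exact representation.}
Suppose that at time $s$ column $x$ has a corner, at the site $k=(Z_{x-1}+Z_{x+1})/2$. Let $Z^\pm$ be the two interfaces obtained by setting $Z_x(s)=k\pm1$, and evolve them with the same Poisson processes. By Eq.~(\ref{rate}), a field on the corner either favors the transition from $Z^-$ to $Z^+$ or hinders the reverse one. In both cases first order perturbation theory gives
\be
T_fR_x(t,s)=\frac\kappa2\Big\la c_x(s)\big[{\bf 1}\{Z_x^+(t)>k\}-{\bf 1}\{Z_x^-(t)>k\}\big]\Big\ra .
\label{pert}
\ee

Mark the two slopes that are next to $x$ at time $s$, and let the marks follow the exchanges. The interfaces $Z^\pm$ differ only in the values of the marked slopes. Write $Z^\pm=\tilde Z\pm\gamma$. The interface $\tilde Z$ has slope zero at the marks. The function $\gamma$ vanishes outside the marks and equals $\pm1$ between them, according to their order. When $\gamma_x(t)\ne0$, the difference $\tilde Z_x(t)-k$ is even. The square bracket in Eq.~(\ref{pert}) therefore equals $\gamma_x(t)\,{\bf 1}\{Y=0\}$, with
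\be
Y=\tilde Z_x(t)-\tilde Z_x(s).
\ee

A ring between two adjacent marks reverses the sign of $\gamma$. It changes neither $\tilde Z$ nor the unordered pair of marks. Given everything else, the number of such rings is a Poisson variable whose mean is the total time $\theta$ that the marks spend adjacent. Averaging over it,
\be
T_fR_x(t,s)=\frac\kappa2\big\la c_x(s)\,\Lambda\,{\bf 1}\{Y=0\}\big\ra,\qquad
\Lambda=e^{-2\theta}\,{\bf 1}\{x\hbox{ lies between the marks at time }t\}.
\label{exact}
\ee
The weight $\Lambda\in[0,1]$ depends only on the path of the unordered pair, so it is independent of the history up to time $s$. Since $\gamma$ obeys the same linear rule as $Z$ and starts from a unit spike at $x$,
\be
\la\Lambda\ra=\la\gamma_x(t)\ra=g_u(0).
\ee
In particular $0\le T_fR_x\le\kappa g_u(0)/2$, which proves the Proposition for bounded $u$.

When $c_x(s)=0$ we define the marks in the same way and set $\tilde Z=Z$. In all cases $|\tilde Z-Z|\le1$, so
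\be
|Y-D-X_1-X_2|\le2 .
\label{YX}
\ee
By (R4) and Eq.~(\ref{Qb}), $\|X_j\|_n\le K_nu^{1/4}$. If $|D|\ge u^{1/4+\epsilon}$, Markov's inequality with large $n$ gives ${\rm Prob}(Y=0)=O(u^{-N})$. This is the last statement of the Proposition.

\medskip\noindent{\it Step 2: a conditional local limit theorem.}
Let ${\cal A}$ denote the history up to time $s$ together with the path of the unordered pair during $[s,t]$. At each time, call a column near if one of its two slopes is marked, and far otherwise. There are at most four near columns. One may generate the near and the far rings from independent families of Poisson processes, and the marks are moved only by the first family. Given ${\cal A}$, the far rings are therefore still independent Poisson processes, and the slopes of $\tilde Z$ evolve by these random exchanges and by prescribed transpositions.

Regard the slopes $+1$ of $\tilde Z$ as particles. If $c_x(s)=1$ and $\Lambda>0$, no net number of marks has crossed $x$. Then $Y$ is twice the net number of particles that have crossed $x$ from right to left. Switch off the far rings beyond a large distance. By (R1), $Y/2$ is then a constant plus a sum of independent Bernoulli variables, and (R3) applies. The cutoff can be removed, because $|Y|/2$ is bounded by the number of rings at $x$. Hence, on this event,
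\be
{\rm Prob}(Y=0\,|\,{\cal A})=2\varphi(\mu;S^2)+O(S^{-2}),
\label{llt}
\ee
where $\mu$ and $S^2$ are the conditional mean and variance of $Y$.

\medskip\noindent{\it Step 3: the conditioning has little effect.}
Split $X_2=X_{near}+X_{far}$ and, correspondingly, $Q_2=Q_{near}+Q_{far}$. One has
\be
Q_{near}\le16\int_0^udr\,g_r(0)^2\le K\ln u .
\ee
By (R4) and Eq.~(\ref{YX}),
\be
Y=D+X_1+X_{far}+E,\qquad\|E\|_n\le K_n\ln u .
\ee
Given ${\cal A}$, the term $X_1$ is fixed, while $X_{far}$ has mean zero and variance $\la Q_{far}|{\cal A}\ra$. It follows that
\be
\mu=D+X_1+\la E|{\cal A}\ra,\qquad
|S-W_2|\le\la E^2|{\cal A}\ra^{1/2}+\frac{|\la Q_{far}|{\cal A}\ra-W_2^2|}{W_2}.
\ee
Conditional expectation does not increase norms. By Eq.~(\ref{Qb}), both $\mu-D-X_1$ and $S-W_2$ have norms at most $K_n\ln u$. They are thus smaller than $u^{1/20}$ outside an event of probability $O(u^{-N})$, for any $N$. This event is negligible even compared with $\la\Lambda\ra\sim u^{-1/2}$.

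The derivatives of $\varphi$ with respect to the mean and to the width are $O(W_2^{-2})=O(u^{-1/2})$. We insert Eq.~(\ref{llt}) in Eq.~(\ref{exact}) and use the independence of $\Lambda$ from the past, obtaining
\be
T_fR_x(t,s)=\kappa\,g_u(0)\Big[\big\la c_x(s)\,\varphi(D+X_1;W_2^2)\big\ra+O(u^{-9/20})\Big].
\label{step3}
\ee

\medskip\noindent{\it Step 4: the average over the past.}
Let $s'=s-\sqrt u$, and let $X_1'$ be the part of the integral $X_1$ with $r\le s'$. The remaining part has quadratic variation $O(u^{1/4})$, so $\|X_1-X_1'\|_2=O(u^{1/8})$. Replacing $X_1$ by $X_1'$ in Eq.~(\ref{step3}), or conversely, costs $O(u^{-3/8})$.

Apply Eq.~(\ref{corner}) starting from time $s'$. The conditional mean of $c_x(s)$ is $(1-\bar\eta_-\bar\eta_+)/2+O(u^{-1/4}\ln u)$, where $\bar\eta_\pm$ are averages of the slopes at time $s'$ with the kernel $g_{\sqrt u}$. By Eq.~(\ref{conc}) these fluctuate by $O(u^{-1/8})$. Since $X_1'$ is known at time $s'$ and $\varphi=O(u^{-1/4})$,
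\be
\big\la c_x(s)\,\varphi(D+X_1;W_2^2)\big\ra=\la c_x(s)\ra\,\big\la\varphi(D+X_1;W_2^2)\big\ra+O(u^{-3/8}).
\ee

We now apply the second part of (R4) to $X_1/W_1$. The mean sum of the fourth powers of its jumps is at most $4/W_1^2=O(u^{-1/2})$. By Eq.~(\ref{Qb}), $\la(Q_1/W_1^2-1)^2\ra=O(u^{-1/2})$ as well. The distribution function of $X_1$ is therefore Gaussian up to $O(u^{-1/10})$. The function $\varphi(\cdot\,;W_2^2)$ has total variation $O(u^{-1/4})$, and an integration by parts gives
\be
\big\la\varphi(D+X_1;W_2^2)\big\ra=\varphi(D;W_1^2+W_2^2)+O(u^{-7/20}).
\ee
This proves Eq.~(\ref{local}). $\square$

\subsection{The integrated response function}

We now prove the Theorem. In this subsection $u$ is the time elapsed since the field acted, and it runs from $0$ to $t-s$. The error in Eq.~(\ref{local}) integrates to $O(t^{3/20})$ per column, which is $o(t^{1/6})$.

In the main term put $u=\omega't^{2/3}$. At fixed $\omega'$, Eqs.~(\ref{mean}), (\ref{corner}) and (\ref{W}) give, uniformly in $\xi\in I$,
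\be
D\,t^{-1/6}\to V\omega',\qquad W^2t^{-1/3}\to b\sqrt{\omega'},\qquad
\la c_x\ra\,g_u(0)\,t^{1/3}\to\frac b{8\sqrt{\omega'}} .
\ee
Provided that the limit can be taken under the integral,
\be
t^{-1/6}T_f\chi_x\to\kappa\int_0^\omega\frac{b\,d\omega'}{8\sqrt{\omega'}}\,\varphi(V\omega';b\sqrt{\omega'})
=\frac\kappa2\,\Psi(\omega;b,V),
\label{int}
\ee
where we substituted $w^2=b\sqrt{\omega'}$.

To justify this, note that $D=u\bar V/L+O(1)$ and that $W^2$ is of order $\sqrt u$ over the whole range. The rescaled integrand is thus at most
\be
K\,\omega'^{-3/4}\exp\big(-\bar V^2\omega'^{3/2}/K\big),\qquad\bar V=\bar V(x/L,1-u/t).
\label{dom}
\ee
In case (i), $|\bar V|$ is bounded below and dominated convergence applies.

In case (ii), compactness shows that $|\bar V|+|\partial_\xi\bar V|+|\partial^2_\xi\bar V|$ is bounded below on $I\times[\tau_0,1]$. The fraction of columns with $|\bar V|\le v$ is then at most $K(\sqrt v+1/L)$. Since $\omega'\le t^{1/3}$, the average of~(\ref{dom}) over the columns is at most $K\omega'^{-3/4}\min(1,\omega'^{-3/8})$. This is integrable, which proves~(ii).

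In case (iii), the last statement of the Proposition allows us to keep only the $O(t^{1/4+\epsilon})$ columns nearest to the points $L\xi_j$. For $\epsilon<1/10$ the errors in Eq.~(\ref{local}) add up to $o(t^{-1/2})$. On these columns
\be
D=(x-L\xi_j)\,[m(\xi_j,1)-m(\xi_j,\tau)]+O(t^{2\epsilon}).
\ee
Also $\la c_x(s)\ra\to[1-m^2(\xi_j,\tau)]/2$, and by Eq.~(\ref{brackets}) $W^2/\sqrt t$ tends to a positive constant. The sum of $\varphi(D;W^2)$ over $x$ is a Riemann sum with limit $1/|m(\xi_j,1)-m(\xi_j,\tau)|$, and Eq.~(\ref{th3}) follows. $\square$

\section{Quenches to $0<T_f<T_1$}\label{quench}

\subsection{General scaling properties}

We turn to the quench from infinite temperature. The derivation in this section is a physical one and uses the following assumptions.

(A) The aging response is the sum of the responses of the interfaces. These are locally equilibrated on scales much smaller than $L(t)$ and move by curvature with thermal noise~\cite{Bausch81,Spohn93}. They have a finite mobility $\mu$ and stiffness $\Sigma$, which may depend on orientation and on the two phases separated. Vortices act as boundary conditions at isolated points.

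(B) Dynamical scaling holds. The interface length per unit area is $\rho(t)\simeq\rho_0t^{-1/2}$, and the joint distribution of type, orientation and rescaled velocity $V=v\sqrt t$ becomes stationary.

(C) Velocities do not accumulate at zero. Let $\bar V$ be the rescaled velocity averaged over any time interval $[t',t]$ with $t'\ge s$. The fraction of length with $|\bar V|<\varepsilon$ is at most $K\varepsilon^\beta$, for some $\beta>1/3$.

Assumptions (A) and (B) also underlie the argument for $a_\chi=1/4$, and they are supported for the clock model by Refs.~\cite{CLZ06,Chatterjee18}. Assumption (C) is weak. A curved interface is at rest only at its inflection points, and simple inflection points give $\beta=1$.

Consider a piece of interface much shorter than $L(t)$, with coordinate $x$ along its mean tangent. Its height obeys
\be
\partial_tZ=\nu\,\partial_x^2Z+\mu\,\Delta\vec M\cdot\vec h(x,Z,t)+\sqrt{2\mu T_f}\,n(x,t),\qquad\nu=\mu\Sigma ,
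\label{EW}
\ee
where $n$ is a unit white noise and $\Delta\vec M$ is the jump of the magnetization. We now set $\kappa=|\Delta\vec M|^2$. During a time $u\ll t$ only a length $\sqrt{\nu u}\ll L(t)$ is involved. Over this length the macroscopic curvature ${\cal K}$ is constant and produces the velocity $v=\nu{\cal K}$. At $h=0$ the displacement $Z(0,t)-Z(0,t-u)$ is then Gaussian, with mean $vu$ and variance
\be
W^2=2\mu T_f\int_0^u\frac{dr}{\sqrt{4\pi\nu r}}=b\sqrt u,\qquad b=2T_f\sqrt{\frac\mu{\pi\Sigma}} .
\ee

A unit impulse $h^\alpha$ at the point $(0,k)$ and time $t-u$ shifts $Z(0,t)$ by $\mu\,\Delta M^\alpha\,\delta[Z(0,t-u)-k]/\sqrt{4\pi\nu u}$. The magnetization at the same point changes by this shift times $\Delta M^\alpha\,\delta[Z(0,t)-k]$. Summing over $\alpha$, integrating over $k$ and averaging, we find the response per unit length
\be
T_fR_{int}(t,t-u)=\frac{\kappa\mu T_f}{\sqrt{4\pi\nu u}}\,\varphi(vu;W^2)
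=\frac\kappa2\,\frac{dW^2}{du}\,\varphi(vu;W^2).
\label{Rcont}
\ee
This is the lattice result~(\ref{local}), once lattice coordinates are converted into lengths.

The integral of Eq.~(\ref{Rcont}) over $u$ is $\kappa\,t^{1/6}\Psi$, as in Eq.~(\ref{int}). It is dominated by $u\sim t^{2/3}$, which justifies the use of Eq.~(\ref{EW}). The slopes, the variation of $v$ and the ratio of intrinsic width to $W$ are then all of order $L^{-1/3}$. So is the fraction of interface that feels a vortex.

For $u$ comparable with $t$, the kernel and the variance change by factors of order one and $v$ is replaced by its time average. The bound~(\ref{dom}) then applies. By (C) its average is at most $K\omega'^{-3(1+\beta)/4}$ at large $\omega'$. This is integrable, so these times do not contribute at leading order. Multiplying by $\rho(t)$ and using (B), we obtain
\be
T_f\chi_{ag}(t,s)\simeq t^{-1/3}F\!\left(\frac{t-s}{t^{2/3}}\right),\qquad
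F(\omega)=\rho_0\,\overline{\kappa\,\Psi(\omega;b,V)},
\label{result}
\ee
where the long bar is an average over interface length.

At fixed $y>1$ the argument of $F$ diverges, and $F(\infty)$ is finite by (C). Hence
\be
T_f\chi_{ag}(t,s)\simeq F(\infty)\,s^{-1/3}y^{-1/3}
=\frac{2^{1/3}\,\Gamma(7/6)}{\pi^{5/6}}\;\rho(t)\;
\overline{\kappa\left(\frac{T_f^2}{\Sigma^2|{\cal K}|}\right)^{1/3}} .
\label{ampl}
\ee
The mobility has dropped out. The response is fixed, with no adjustable constant, by equilibrium quantities and by the geometry of the interfaces at time $t$.

Equation~(\ref{ampl}) gives $a_\chi=1/3$ and $f(y)\propto y^{-1/3}$. It implies a stronger universality than the one proposed in Ref.~\cite{CLZ06}, since the whole function $f(y)$ is independent of $p$ up to its amplitude. It also shows what the value $1/4$ would require. By Eq.~(\ref{dom}), $t^{1/4}\chi_{ag}\to0$ unless a finite fraction of the interface length has $\bar V=0$, as may happen with pinning.

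If the distribution of $V$ has a finite, nonzero density at the origin, then $F'(\omega)\propto\omega^{-3/2}$ at large $\omega$. This means that
\be
R(t,s)\propto(t-s)^{-3/2}\qquad\hbox{for }t^{2/3}\ll t-s\ll t ,
\ee
which is the short-time form of an aging response with $a=1/2$~\cite{HPP04}, in agreement with Eq.~(\ref{th3}). The singularity is not integrable. It is cut off at $t-s\sim t^{2/3}$, which gives $a_\chi=\frac23a$. The two exponents therefore differ, as maintained in Ref.~\cite{HPP04}, but they are not independent. A cutoff growing as a sublinear power of the age is also known in the spherical model~\cite{Zippold00}.

\subsection{Comparison with numerical results}

Simulations measure the effective exponent $a_{eff}=-\partial\ln\chi_{ag}/\partial\ln s$ at fixed $y$. Since $\omega\propto s^{1/3}$ at fixed $y$, the form~(\ref{result}) gives
\be
a_{eff}=\frac13-\frac13\,\frac{\omega F'(\omega)}{F(\omega)} .
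\ee
By Eq.~(\ref{psi}), $F$ is an increasing concave function of $\omega^{1/4}$ that vanishes at zero. Thus $0<\omega F'/F\le1/4$, and for any distribution of velocities
\be
\frac14\le a_{eff}<\frac13 .
\label{window}
\ee
The lower value holds as long as the drift is negligible. The upper one is approached very slowly, with a relative correction of order $[T_f/\Sigma L(s)]^{1/3}\propto s^{-1/6}$ when $\beta=1$. Halving this correction takes a factor $64$ in time. Terms omitted from Eq.~(\ref{result}) are of the same order, so the comparison that follows is only qualitative.

Ref.~\cite{CLZ06} reports $a_{eff}$ between $0.25$ and $0.30$ for $p=3$, at most $0.27$ for $p=6$, and between $0.25$ and $0.28$ for the Ising model. Converted with $z=2$, the Ising results of Ref.~\cite{CV16} are $0.29$ to $0.31$ at $T_f=0$. At $T_f=1.5$ they are about $0.28$, rising to about $0.315$ at the largest time ratios. These values are compatible with Eq.~(\ref{window}). They also show the expected trends, with $a_{eff}$ growing with time and decreasing with temperature.

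Ref.~\cite{CV16} further found that the response exponent does not change when the quench starts from the critical state, although $\lambda$ falls from $5/4$ to $1/8$. This follows from Eq.~(\ref{ampl}), which involves only the local curvature and does not contain $\lambda$.

These data do not by themselves single out $1/3$, and we have performed no new simulations. More selective tests are the collapse of $t^{1/3}\chi_{ag}$ against $(t-s)/t^{2/3}$ and the amplitudes in Eqs.~(\ref{quad}) and (\ref{ampl}).

\section{Conclusions}\label{concl}

We have computed the response of a moving interface in the two-dimensional clock model. At vanishing temperature we proved that the integrated response of a curved interface grows as $t^{1/6}$ per unit length, with a scaling function that is the same for all $p$ up to a known factor. The $t^{1/4}$ growth assumed so far describes straight interfaces. Under assumptions (A)--(C), a quench to the ferromagnetic phase then has $a_\chi=1/3$ and $a=1/2$ for every finite $p$. This supports the common universality class proposed in Ref.~\cite{CLZ06} as far as the response is concerned, and it changes the exponent of that class. A proof of (A)--(C) for the lattice model remains open. We have not addressed the exponent $\lambda$ or the Kosterlitz-Thouless phase.

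A scaling estimate indicates why the discrepancy was easy to miss. For $1\le d<3$, balancing the roughness $u^{(3-d)/4}$ against the drift $u/\sqrt t$ gives a cutoff $u\sim t^{2/(d+1)}$ and
\be
a_\chi=\frac{d-1}{d+1},
\ee
in place of the formula $(d-1)/4$ of Ref.~\cite{CCLZ04}. The two expressions coincide at $d=1$ and as $d\to3$. Among integer dimensions they differ only at $d=2$, where the crossover from one to the other is governed by the small power $s^{-1/6}$.

\end{document}
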